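\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewenvironment{proof}[1][Proof]{\textbf{#1.} }
{\ \rule{0.5em}{0.5em}}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\arraystretch}{1.4}

\newtheorem{theorem}{Theorem}
\newtheorem{pred}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{ques}{Question}

\begin{document}

\title[Einstein metrics on Ledger--Obata spaces]{The classification of invariant Einstein metrics on Ledger--Obata spaces with five and six factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a connected compact simple Lie group. We prove that, up to isometry and homothety, there are exactly $7$ invariant Einstein metrics on $F^5/\diag(F)$ and exactly $15$ on $F^6/\diag(F)$. To this end we attach a $4$-form to each invariant metric on $F^m/\diag(F)$. For all $m$ we classify the Einstein metrics whose form is zero, and for $m\leq 6$ we show that there are no others.

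\vspace{2mm} \noindent Key words and phrases: Ledger--Obata space, homogeneous Einstein metric, weighted tree, vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a connected compact simple Lie group with Lie algebra $\mathfrak f$, and let $m=n+1\geq 2$. The quotient $F^m/\diag(F)$ is known as a Ledger--Obata space \cite{LO}. Its isotropy representation consists of $n$ copies of the adjoint representation. The Einstein condition for an invariant metric is therefore a system of algebraic equations in $n(n+1)/2$ unknowns. We are interested in finding all of its solutions.
\smallskip

Up to isometry and homothety, there are two solutions for $m=3$, as Yu.G.~Nikonorov showed in \cite{Nik}. Z.~Chen, Yu.G.~Nikonorov and Yu.V.~Nikonorova \cite{CNN} proved by a Gr\"obner basis computation that there are three for $m=4$. They also showed that the products of standard metrics, which they call {\it routine}, give $p(n)$ solutions for every $n$, where $p$ is the partition function. Later Y.~Nikolayevsky and Yu.G.~Nikonorov \cite{NN} determined the connected isometry groups of all invariant metrics and found that geodesic orbit Einstein metrics are routine. The stability of the standard metric is studied in \cite{GL}. We know of no earlier classification, or proof of finiteness, for any $m\geq5$. Our main result settles the next two cases, which have $10$ and $15$ unknowns.

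\begin{theorem}\label{thm1}
Up to isometry and homothety, the number of invariant Einstein metrics is $7$ for $F^5/\diag(F)$ and $15$ for $F^6/\diag(F)$.
\end{theorem}

The lower bounds of \cite{CNN} in these cases are $p(4)=5$ and $p(5)=7$. The metrics are listed in Table~1. The proof requires no computer calculation.
\smallskip

Let us describe the approach. Put $I=\{0,1,\dots,n\}$. An invariant metric amounts to an inner product on the space of functions $u:I\to\mathbb R$ modulo constants. Let $r_{ij}$ be the squared norm of the functional $u\mapsto u(i)-u(j)$. These numbers determine the metric. By a {\it tree on $I$} we mean a finite tree whose set of leaves is $I$ and whose other vertices, called {\it interior}, have degree at least $3$. A metric is {\it of tree type} if there are a tree $\mathcal T$ on $I$ and real edge lengths $\ell_e$ such that
\begin{equation}\label{tree}
r_{ij}=\sum_{e\in[i,j]}\ell_e,\qquad i,j\in I,
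\end{equation}
where $[i,j]$ is the path from $i$ to $j$. Zero and negative lengths are allowed. The tree with four leaves and two interior vertices is called the {\it quartet}.

For an arbitrary invariant metric and indices in $\{1,\dots,n\}$, put
\begin{equation}\label{psi}
G_{ij}=\frac{r_{0i}+r_{0j}-r_{ij}}2,\qquad
\Psi_{i_1i_2i_3i_4}=\frac12\sum_{\pi\in S_4}\sgn(\pi)\,
G_{i_{\pi1}i_{\pi2}}G_{i_{\pi2}i_{\pi3}}G_{i_{\pi3}i_{\pi4}}.
\end{equation}
An invariant Einstein metric $\rho$ has positive Einstein constant, and we call it {\it normalized} if $\Ric(\rho)=\frac14\rho$. We deduce Theorem~\ref{thm1} from the following statement, whose first three parts hold for every $m$.

\begin{theorem}\label{thm2}
{\rm (i)} An invariant Einstein metric on $F^m/\diag(F)$ is of tree type if and only if $\Psi=0$.

{\rm (ii)} Every tree $\mathcal T$ other than the quartet has exactly one system of nonzero lengths for which \eqref{tree} defines a normalized Einstein metric $\rho_{\mathcal T}$. These lengths are positive. The quartet has no such system.

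{\rm (iii)} Every normalized Einstein metric of tree type is isometric to a product $\rho_{\mathcal T_1}\times\dots\times\rho_{\mathcal T_k}$, where $k\geq1$, the tree $\mathcal T_j$ has $n_j+1$ leaves, and $n_1+\dots+n_k=n$.

{\rm (iv)} If $m\leq 6$, then $\Psi=0$ for every invariant Einstein metric.
\end{theorem}

In section 2 we write down the Einstein equation and prove an a priori estimate for its solutions. In section 3 we show that the Einstein equation implies a homogeneous linear equation for $\Psi$, and we prove (i). Section 4 combines this equation with the estimate to give (iv). Parts (ii) and (iii) are proved in section 5. In section 6 we decide which of the metrics are isometric, prove Theorem~\ref{thm1}, and state what our method leaves open.

\section{Invariant metrics and the Einstein equation}

\subsection{Description of metrics}
Write $m\mathfrak f=\mathbb R^I\otimes\mathfrak f$, so that $[u\otimes X,v\otimes Y]=uv\otimes[X,Y]$ with the pointwise product $uv$. Let $\langle\cdot,\cdot\rangle$ be minus the Killing form of $\mathfrak f$. The invariant metrics are the forms $(\cdot,\cdot)\otimes\langle\cdot,\cdot\rangle$, where $(\cdot,\cdot)$ is a positive semidefinite form on $\mathbb R^I$ whose kernel consists of the constants (see \cite[Section 2]{CNN} and \cite[Section 2]{NN}). If $\delta_i$ is the indicator function of $i$ and $c_{ij}=-(\delta_i,\delta_j)$, then
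$$
(u,v)=\sum_{i<j}c_{ij}\bigl(u(i)-u(j)\bigr)\bigl(v(i)-v(j)\bigr).
$$
Some of the $c_{ij}$ may be negative.

As in \cite{CNN}, we single out a {\it base index}, say $0$, and view the metric as a left-invariant metric on $F^n$. Any index may serve as the base. The Lie algebra of $F^n$ is $V\otimes\mathfrak f$, where $V=\{u\,|\,u(0)=0\}=\mathbb R^n$. Let $L=\bigl((\delta_i,\delta_j)\bigr)_{i,j=1}^n$, and define $g_i\in V$ by $(u,g_i)=u(i)$ for $u\in V$. Then $r_{ij}=|g_i-g_j|^2$. Hence $G_{ij}=(g_i,g_j)=g_i(j)$ and $G=L^{-1}$.

Let $M_u$ be the operator of multiplication by $u$ on $V$, and define the symmetric operator $A_u$ by $(A_uv,w)=(vw,u)$. Then
\begin{equation}\label{dict}
\sum_kL_{kl}g_k=\delta_l,\qquad M_u^*g_i=u(i)g_i,\qquad A_uv=\sum_k(u,\delta_k)v(k)g_k .
\end{equation}
Throughout, $e_1,\dots,e_n$ is an orthonormal basis of $V$.

\subsection{The Ricci curvature}
By invariance, $4\Ric=R\otimes\langle\cdot,\cdot\rangle$ for a symmetric form $R$ on $V$. The formula \cite[7.38]{Bes} gives
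$$
R(u,u)=\sum_{a,b}(e_ae_b,u)^2-2\sum_a|ue_a|^2+2\sum_iu(i)^2 .
$$
Thus, with $N_u=M_u-M_u^*$, the metric is a normalized Einstein metric if and only if
\begin{equation}\label{ein}
R(u,v)=\tr(A_uA_v)-\tr(N_uN_v^*)=(u,v),\qquad u,v\in V .
\end{equation}
We have $\tr(M_uM_v)=\sum_lu(l)v(l)$ and $\tr(M_uM_v^*)=\sum_{k,l}L_{kl}G_{kl}u(k)v(l)$. So for $u=g_i$, $v=g_j$ the equation reads
\begin{equation}\label{einG}
R(g_i,g_j)=G_{ij}^2+2\sum_lG_{il}G_{lj}-2\sum_{k,l}L_{kl}G_{ik}G_{kl}G_{lj}=G_{ij}.
\end{equation}
A block-diagonal matrix $G$ gives a Riemannian product. It solves \eqref{einG} exactly when each of its blocks does.

\subsection{An a priori estimate}
For $i\in I$ put $\Gamma_i(w)=\sum_jc_{ij}(w(i)-w(j))^2$. Then
\begin{equation}\label{gamma}
\sum_{i\in I}f(i)\Gamma_i(w)=2(fw,w)-(f,w^2),\qquad f,w\in\mathbb R^I .
\end{equation}

\begin{lem}\label{apriori}
For an Einstein metric, $-\frac12<\Gamma_i(w)\leq1$ for all $i\in I$ and all $w$ with $|w|=1$.
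\end{lem}

\begin{proof}
Normalize the metric and take $i$ as the base index. Let $\varepsilon$ be the unit of the algebra $V$, and let $T=A_\varepsilon$. Since $\varepsilon+\delta_i$ is constant, \eqref{gamma} gives $\Gamma_i(w)=(Tw,w)$ for $w\in V$. Choose the basis so that $Te_a=t_ae_a$. As $N_\varepsilon=0$, the equation \eqref{ein} with $v=\varepsilon$ says that $\sum_at_ae_a^2=\varepsilon$.

Let $Tu=tu$, $|u|=1$, and put $m_{ab}=(ue_a,e_b)$. Evaluating $(ue_ae_b,\varepsilon)$ in three ways, we get $t(e_ae_b,u)=t_bm_{ab}=t_am_{ba}$. Therefore
$$
t^2\tr A_u^2=\sum_{a,b}t_at_bm_{ab}m_{ba},\qquad
t=(u^2,\varepsilon)=\sum_at_a\bigl((ue_a)^2,\varepsilon\bigr)=\sum_{a,b}t_at_bm_{ab}^2 .
$$
By \eqref{ein}, $\tr A_u^2=1+\sum_{a,b}(m_{ab}-m_{ba})^2$. Subtracting the first equality from the second, we obtain
$$
t-t^2=\sum_{a,b}(m_{ab}-m_{ba})^2\Bigl(t^2+\frac12t_at_b\Bigr).
$$
If $t$ has the largest modulus among the eigenvalues, the right side is nonnegative, so $0\leq t\leq1$. Hence $|t_a|\leq1$ for all $a$. Now let $t$ be the least eigenvalue and suppose that $t\leq-\frac12$. Then $t_at_b\geq t$ for all $a,b$, so the right side is again nonnegative. The left side is negative, a contradiction.
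\end{proof}

\section{The $4$-form of an Einstein metric}

We regard $\Psi$ as the $4$-form on $V$ with $\Psi(g_i,g_j,g_k,g_l)=\Psi_{ijkl}$.

\subsection{Two identities}
In this section the symbols $1,2,3,4$ stand for arbitrary indices $i_1,\dots,i_4$. A long subscript denotes a product along a path; for example, $G_{1kl2}=G_{1k}G_{kl}G_{l2}$. For a monomial $w$ we define $[w]$ in two steps, and we extend the definition linearly.

First, if both letters $k,l$ occur in $w$, multiply by $L_{kl}$ and sum over $k,l$; if only $l$ occurs, sum over $l$. Second, take the signed average over all permutations of the numerical indices. For instance, $\Psi_{1234}=12[G_{1234}]$.

Two rules will be used repeatedly.

(a) If $w$ is unchanged by an odd permutation of the numerical indices, possibly combined with the exchange of $k$ and $l$, then $[w]=0$.

(b) If both letters occur and one of them occurs only once, it is removed by $\sum_kL_{kl}G_{kj}=\delta_{lj}$.
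\smallskip

Define
\begin{align*}
X_0&=[\Psi_{l234}G_{1l}],& X_1&=[\Psi_{k234}G_{1lk}],& X_2&=[\Psi_{k234}G_{1l2}],\\
X_3&=[\Psi_{kl34}G_{1k}G_{2l}],& X_4&=[\Psi_{kl34}G_{12k}],& X_5&=[\Psi_{kl34}G_{1k}G_{23}].
\end{align*}

\begin{pred}\label{ident}
For every $n$, a normalized Einstein metric satisfies
\begin{gather}
\Psi_{1234}=3(X_0-X_1+X_2-X_3)-4X_4+2X_5,\label{four}\\
(G_{23}-G_{34})(G_{34}-G_{24})(G_{23}-G_{24})=2[\Psi_{kl34}G_{2k}].\label{three}
\end{gather}
\end{pred}

\begin{proof}
Put
\begin{align*}
B_1&=[G_{1kl234}],& B_2&=[G_{12kl34}],& B_3&=[G_{1kl34}G_{l2}],\\
C_1&=[G_{1k2l34}],& C_2&=[G_{1k23l4}],& J&=[G_{234}G_{23}],\\
W_1&=[G_{1234}G_{12}],& W_2&=[G_{1234}G_{23}],& W_3&=[G_{1234}G_{22}],\\
U_1&=[G_{1l234}],& U_2&=[G_{12l34}].&&
\end{align*}
Apply \eqref{einG} to the first factor of $G_{1234}$, and then to the second. This gives
$$
[G_{1234}]=W_1+2U_1-2B_1=W_2+2U_2-2B_2 .
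$$
Taking these expressions with weights $8$ and $4$, we get
\begin{equation}\label{psiexp}
\Psi_{1234}=8W_1+4W_2+16U_1+8U_2-16B_1-8B_2 .
\end{equation}

Next we expand $X_0,\dots,X_5$. This step does not use the Einstein equation. The polynomial $\Psi_{k234}$ is the signed average of $6(G_{k234}-G_{2k34})$ over the permutations of $2,3,4$. Hence
\begin{align*}
X_0&=6U_1,\qquad\qquad X_1=6(B_1-B_3),\\
X_2&=2\bigl[(G_{k234}-G_{2k34})G_{1l}(G_{l2}+G_{l3}+G_{l4})\bigr]=2(W_3+W_2-C_1+C_2).
\end{align*}
In the last line the six monomials contribute $W_3$, $W_2$, $0$, $-C_1$, $0$, $C_2$, in this order.

Similarly, $\Psi_{kl34}$ is the signed average of
\begin{equation}\label{paths}
4G_{kl34}+2G_{3kl4}+2G_{k34l}-4G_{k3l4}
\end{equation}
over the group generated by the exchanges $k\leftrightarrow l$ and $3\leftrightarrow4$. So if $w$ is skew in $k,l$ and symmetric in $3,4$, we may replace $\Psi_{kl34}$ by \eqref{paths} in $[\Psi_{kl34}w]$. Rules (a) and (b) give the following brackets for the products of $w$ with the four monomials.
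$$
\begin{array}{|c||c|c|c|c|}
\hline
w&G_{kl34}&G_{3kl4}&G_{k34l}&G_{k3l4}\\ \hline\hline
G_{1k}G_{2l}-G_{1l}G_{2k}&2B_3&0&2C_2&0\\ \hline
G_{12k}-G_{12l}&B_2-U_2&2B_3&-2W_1&C_1-W_3\\ \hline
(G_{1k}-G_{1l})(G_{23}+G_{24})&B_1-U_1&2B_3&-2W_2&C_1-W_3\\ \hline
G_{2k}-G_{2l}&[G_{2kl34}]-[G_{2l34}]&0&2J&0\\ \hline
\end{array}
$$
In the first three rows $[\Psi_{kl34}w]$ equals $2X_3$, $2X_4$ and $4X_5$ respectively. Thus
\begin{align*}
X_3&=4B_3+2C_2,\\
X_4&=2(B_2+B_3-C_1-U_2-W_1+W_3),\\
X_5&=B_1+B_3-C_1-U_1-W_2+W_3 .
\end{align*}
In the right side of \eqref{four} the terms $B_3,C_1,C_2,W_3$ cancel, and what remains is the right side of \eqref{psiexp}. This proves \eqref{four}.

The last row gives $2[\Psi_{kl34}G_{2k}]=4\bigl([G_{2kl34}]-[G_{2l34}]\bigr)+4J$. By (a) and \eqref{einG},
$$
0=[G_{234}]=J+2[G_{2l34}]-2[G_{2kl34}].
$$
So the right side of \eqref{three} is $6J$. Expanding the left side also gives $6J$.
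\end{proof}

\subsection{The proof of Theorem~\ref{thm2}(i)}
We use the following theorem of S.~B\"ocker and A.~Dress \cite{BD} (see also \cite[Section 7.2]{SS}). Let $G_{ij}$ be a symmetric function of pairs of distinct elements of a finite set. Suppose that

(1) it takes at most two values on the pairs from any three elements;

(2) there are no four distinct elements with $G_{12}=G_{23}=G_{34}\neq G_{31}=G_{14}=G_{42}$.

\noindent Then the set is the set of leaves of a rooted tree, and $G_{ij}=h(i\wedge j)$ for some function $h$ on its vertices. Here $i\wedge j$ is the last common vertex of the paths from the root to $i$ and to $j$. One may assume that each vertex other than a leaf has at least two children.
\smallskip

Let an Einstein metric have $\Psi=0$. We may assume that $n\geq2$. Condition (1) follows from \eqref{three}. If $G_{12}=G_{23}=G_{34}=x$ and $G_{31}=G_{14}=G_{42}=y$, then \eqref{psi} gives
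$$
\Psi_{1234}=x^2(x-y)+y^2(x-y)-2xy(x-y)=(x-y)^3,
$$
so (2) holds as well. Take the resulting rooted tree and attach the leaf $0$ to its root. Put $h(0)=0$ and $h(i)=G_{ii}$ for the other leaves. Let $\ell_e$ be the increment of $h$ along $e$ in the direction away from $0$. Then \eqref{tree} holds.

Conversely, assume \eqref{tree} and root the tree at $0$. Then $G_{ij}$ is the length of the path $[0,i\wedge j]$. Given four distinct leaves, number them so that $1\wedge2$ is separated from $0$ by as many edges as possible. Then $G_{13}=G_{23}$ and $G_{14}=G_{24}$. So $\Psi_{1234}=\Psi_{2134}$, and $\Psi=0$. This proves (i).

\section{Vanishing of the $4$-form for $m\leq6$}

Here we prove Theorem~\ref{thm2}(iv). If $G$ solves \eqref{einG}, then so does $\diag(G,1)$, and the components of its form include those of the form of $G$. It is therefore enough to treat $n=5$.

Suppose that a normalized Einstein metric with $n=5$ has $\Psi\neq0$. Every $4$-form in dimension $5$ is decomposable. So we can choose the orthonormal basis in such a way that $\Psi=\psi\, e_1^*\wedge e_2^*\wedge e_3^*\wedge e_4^*$ with $\psi\neq0$.

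\subsection{Notation}
In this section $a,b,c$ run from $1$ to $5$ and $i,j,k$ run from $1$ to $4$. Put $\mu_{ab}^c=(e_ae_b,e_c)$ and $\nu_{abc}=\mu_{ab}^c-\mu_{ac}^b$. Define vectors $p,t,u,v\in\mathbb R^4$ and $(4\times4)$-matrices $Y,Z$ by
$$
p_k=\sum_i\mu_{ii}^k,\quad t_k=\sum_i\mu_{ki}^i,\quad u_k=\mu_{55}^k,\quad v_k=\mu_{k5}^5,\quad Y_{ij}=\mu_{5i}^j,\quad Z_{ij}=\mu_{ij}^5 .
$$
Further, let $q=\mu_{55}^5$, $y=\tr Y$, $z=\tr Z$ and
$$
S=\sum_{i,j,k}(\mu_{ij}^k)^2,\qquad Q=\sum_k\sum_{i<j}\nu_{kij}^2,\qquad K=\sum_{i<j}\nu_{5ij}^2 .
$$
A dot denotes the standard inner product of vectors or matrices. We have $\sum_{i,j,k}\mu_{ij}^k\mu_{ik}^j=S-Q$. Moreover, $p_j-t_j=\sum_{i\neq j}\nu_{iij}$ is a sum of three terms, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
Q\geq\tfrac13|t-p|^2 .
\end{equation}

\subsection{The equation for $\Psi$}
Write $M_a$, $A_a$ for $M_{e_a}$, $A_{e_a}$. Define the operator $P$ by $(Pw,w')=\tr(M_wM_{w'}^*)-\tr(M_wM_{w'})$, and put
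$$
\eta_f(w,w')=\sum_b\Psi(e_b,fe_b,w,w')=\sum_{a,b}L_{ab}f(a)\Psi(g_a,g_b,w,w').
$$
The second equality holds because $(g_a)$ and $(\delta_a)$ are dual bases. By \eqref{dict}, the quantities $X_1-X_0$, $X_2$, $X_3$, $X_4$, $X_5$ are the components, in the basis $(g_a)$, of the alternations of the following $4$-linear forms, respectively:
\begin{gather*}
\Psi(Pw_1,w_2,w_3,w_4),\qquad \sum_a\Psi(M_aw_1,M_a^*w_2,w_3,w_4),\\
\sum_a\Psi(A_aw_1,A_aw_2,w_3,w_4),\qquad
\sum_a(M_aw_1,w_2)\,\eta_{e_a}(w_3,w_4),\qquad \eta_{w_1}(M_{w_2}^*w_3,w_4).
\end{gather*}
Thus \eqref{four} is an equality of $4$-forms, and we evaluate it at $(e_1,e_2,e_3,e_4)$. After division by $\psi$, the five values are
\begin{gather*}
\tfrac14\bigl(Q+|Y-Z|^2\bigr),\qquad \tfrac1{12}\bigl(|t|^2+y^2-S-|Y|^2\bigr),\\
\tfrac1{12}\bigl(|p|^2+z^2-S-|Z|^2\bigr),\qquad \tfrac1{12}(Q+K),\qquad \tfrac1{24}\bigl(Q-|t-p|^2\bigr).
\end{gather*}
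Indeed, the first value is $\frac14\sum_i(Pe_i,e_i)=\frac14\sum_i\sum_{a<b}\nu_{iab}^2$. For the next two, note that for operators $H,H'$ the alternation of $\Psi(Hw_1,H'w_2,w_3,w_4)$ takes the value $\frac\psi{12}\sum_{i,j}(H_{ii}H'_{jj}-H_{ij}H'_{ji})$. Since $\eta_{e_a}(e_3,e_4)=\psi\nu_{a12}$, the fourth value is $\frac1{12}\sum_{a,i,j}\mu_{ai}^j\nu_{aij}$. The fifth is
$$
\frac1{24}\sum\bigl(\mu_{jk}^k\nu_{iij}+\mu_{ji}^k\nu_{ijk}+\mu_{jj}^k\nu_{iki}\bigr),
$$
summed over distinct $i,j,k$. The summand vanishes when two indices coincide. So we may sum over all $i,j,k$, and the sum is $t\cdot(p-t)+Q+p\cdot(t-p)$.

Multiplying \eqref{four} by $-4/\psi$, we arrive at
\begin{align*}
E_0:={}&4Q+\tfrac43K+3|Y-Z|^2+|Y|^2-|Z|^2\\
&+\tfrac13|t-p|^2+|p|^2-|t|^2+z^2-y^2=-4 .
\end{align*}

\subsection{Five more relations}
By \eqref{ein}, $\sum_iR(e_i,e_i)=4$ and $R(e_5,e_5)=1$, that is,
\begin{align*}
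E_1&:=S+2|Y|^2+|u|^2-2Q-2|Y-Z|^2=4,\\
E_2&:=|Z|^2+2|v|^2+q^2-2K-2|u-v|^2=1 .
\end{align*}
The product in $V$ is commutative and associative, so $\bigl((e_ie_i)e_b,e_b\bigr)=\bigl((e_ie_b)e_i,e_b\bigr)$. We sum this over $i$, and then either sum over $b\leq4$ or take $b=5$:
\begin{align*}
E_3&:=p\cdot t+yz-S+Q-Y\cdot Z=0,\\
E_4&:=p\cdot v+qz-|v|^2-Y\cdot Z=0 .
\end{align*}

Finally, let $w=e_5$ and $\omega_s=1+2\Gamma_s(w)$ for $s\in I$. These six numbers are positive by Lemma~\ref{apriori}. We have $w^2=\sum_ku_ke_k+qw$, and $\sum_sf(s)=\tr M_f$ for $f\in V$. Together with \eqref{gamma} this gives $\sum_s\omega_s=10$, $\sum_s\omega_sw(s)=3q+y$ and
$$
\sum_s\omega_sw(s)^2=u\cdot(t+v)+q(y+q)+4(u\cdot v+q^2)-2(|u|^2+q^2).
$$
The function $w$ is not constant on $I$. Hence the Cauchy--Schwarz inequality with weights $\omega_s$ is strict:
$$
E_5:=u\cdot(t+5v-2u)+3q^2+qy-\tfrac1{10}(3q+y)^2>0 .
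$$

\subsection{The contradiction}
Consider
$$
E=11E_0+10E_1+4E_2+10E_3-4E_4-\tfrac85E_5 .
$$
The relations above give $E=-\frac85E_5<0$. On the other hand, write $Y=Y_0+\frac y4\mathrm{Id}$ and $Z=Z_0+\frac z4\mathrm{Id}$. Collecting terms, we find
\begin{align*}
E={}&34\bigl(Q-\tfrac13|t-p|^2\bigr)+\tfrac{20}3K\\
&+26|p|^2-20\,p\cdot t+4|t|^2-4\,p\cdot v+4|v|^2+8\,u\cdot v-\tfrac85\,u\cdot t+\tfrac{26}5|u|^2\\
&+44|Y_0|^2-32\,Y_0\cdot Z_0+6|Z_0|^2\\
&+\tfrac{25}2z^2+2z(y-2q)+\tfrac4{25}(y-2q)^2 .
\end{align*}
The first line is nonnegative by \eqref{cs}. The other three lines are equal to
\begin{gather*}
\tfrac2{13}|13p-5t-v|^2+\tfrac2{13}\bigl|t-5v-\tfrac{26}5u\bigr|^2+\tfrac{26}{25}|u|^2,\\
\tfrac23|3Z_0-8Y_0|^2+\tfrac43|Y_0|^2,\qquad
\tfrac{25}4z^2+\bigl(\tfrac52z+\tfrac25(y-2q)\bigr)^2
\end{gather*}
respectively. Hence $E\geq0$. This contradiction proves Theorem~\ref{thm2}(iv).

\section{Einstein metrics of tree type}

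Consider a normalized Einstein metric of tree type. Edges of length zero between interior vertices can be contracted. Suppose that the edge at a leaf $i$ has length zero, and take $i$ as the base index. Then $G$ is block-diagonal, with one block for each of the other branches at the neighbor of $i$. Every block is an Einstein metric of tree type with fewer leaves. By induction, (iii) follows from (ii).

To prove (ii), we fix a tree with nonzero lengths that define a Riemannian metric.

\subsection{The equations on a tree}
Let $\Delta$ be the matrix of the quadratic form $\sum_{e=st}(f(s)-f(t))^2/\ell_e$ on functions on the vertices. Delete the row and the column of the leaf $0$. The resulting matrix has an inverse, whose $(s,t)$-entry is the length of $[0,s\wedge t]$. The block of this inverse indexed by the leaves is the invertible matrix $G$. By Jacobi's identity for complementary minors, the block of $\Delta$ indexed by the interior vertices is invertible too. Let $D$ be its inverse, extended by zero to all pairs of vertices.

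For an edge $e=st$, let $\chi_e$ be the indicator function of the leaves on one side of $e$, and put
$$
d_s=D_{ss},\qquad x_{st}=(D_{ss}-D_{st})/\ell_e,\qquad \Phi_e=(\chi_e,\chi_e)>0 .
$$
These quantities, and the Ricci form, are rational functions of the lengths. They are regular wherever the lengths are nonzero and $G$ is invertible. So it suffices to prove rational identities between them for positive lengths.

For positive lengths the tree is an electrical network with resistances $\ell_e$. Then $(u,u)$ is the least energy of an extension of $u$ to all vertices, and $D$ is the Green function with the leaves grounded. Remove the edge $e=st$, and let $a_{st}$ be the resistance from $s$ to the set of leaves on its side. These numbers are determined recursively by the series and parallel laws:
\begin{equation}\label{par}
a_{st}=0\ \mbox{ for a leaf }s,\qquad
\frac1{a_{st}}=\sum_{t'\sim s,\ t'\neq t}\frac1{\ell_{st'}+a_{t's}}\ \mbox{ for interior }s.
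\end{equation}
The same laws give
$$
\Phi_e=(a_{st}+\ell_e+a_{ts})^{-1},\qquad d_s=a_{st}(\ell_e+a_{ts})\Phi_e,\qquad D_{st}=a_{st}a_{ts}\Phi_e ,
$$
and hence $x_{st}=a_{st}\Phi_e$. We write $x=x_{st}$ and $y=x_{ts}$ when the edge is understood. For lengths of any sign it follows that
\begin{equation}\label{xy}
\Phi_e\ell_e=1-x-y,\qquad \Phi_ed_s=x(1-x),\qquad \Phi_eD_{st}=xy .
\end{equation}
If $t$ is a leaf, then $y=0$. If $t$ is interior, then $(\Delta D)_{tt}=1$ and \eqref{par} give
\begin{equation}\label{vert}
\sum_{t'\sim t}x_{tt'}=1,\qquad \Phi_e=y\sum_{t'\sim t,\ t'\neq s}\frac{\Phi_{tt'}}{1-x_{tt'}},
\end{equation}
the latter provided that the denominators are nonzero.

\begin{lem}\label{treeric}
The metric is a normalized Einstein metric if and only if
\begin{equation}\label{edge}
\ell_e+2(d_s+d_t+D_{st})=1
\end{equation}
for every edge $e=st$. This equation is equivalent to $\Phi_e=\Phi(x,y)$, where
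$$
\Phi(x,y)=(1-x)(1+2x)+y(1+2x-2y).
$$
\end{lem}

\begin{proof}
We claim that, for any base index $0$ and any other leaf $k$,
\begin{equation}\label{pathric}
R(g_k,g_k)=\sum_{e=st\in[0,k]}\ell_e\bigl(\ell_e+2(d_s+d_t+D_{st})\bigr).
\end{equation}
We may assume the lengths to be positive. Let $u=g_k$. Since $\sum_jL_{ij}G_{ij}=1$, the expression for $R$ in \eqref{einG} becomes
$$
R(u,u)=G_{kk}^2-2\sum_{i<j}c_{ij}G_{ij}(u(i)-u(j))^2,
$$
where $i,j\in I$ and $G_{0j}=0$. Here $G_{kk}^2=(u^2,u)$, and $G_{ij}=\min(u(i),u(j))$ whenever $u(i)\neq u(j)$. Therefore $R(u,u)=\sum_{i<j}c_{ij}|u(i)-u(j)|^3$.

For a vertex $s$ of the path $[0,k]$, let $h_s$ be its distance from $0$, and let $\xi_s$ be the indicator function of $\{i\in I\,|\,u(i)=h_s\}$. Let $\Delta'$ be the analogue of $\Delta$ for the path alone, and restrict $D$ to the path. Extend $\xi_s$ to the tree as the indicator function of the vertices whose nearest vertex on the path is $s$. Minimizing the energy over corrections supported at interior vertices, we get $(\xi_s,\xi_t)=(\Delta'-\Delta'D\Delta')_{st}$. With $H_{st}=|h_s-h_t|^3$, this yields
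$$
R(u,u)=-\frac12\sum_{s,t}(\xi_s,\xi_t)H_{st}=\sum_{e\in[0,k]}\ell_e^2+\frac12\tr(D\Delta'H\Delta').
$$
For interior $s$, let $\varphi_s$ be the piecewise linear function on $\mathbb R$ with compact support that equals $1$ at the node $h_s$ and $0$ at the other nodes. The fourth derivative of $|\tau|^3$ is $12$ times the Dirac measure. So, for interior $s,t$,
$$
(\Delta'H\Delta')_{st}=\iint\varphi_s''(\sigma)\varphi_t''(\tau)|\sigma-\tau|^3\,d\sigma\,d\tau=12\int\varphi_s\varphi_t .
$$
An edge $e=st$ contributes $\ell_e/3$ to $\int\varphi_s^2$ and $\ell_e/6$ to $\int\varphi_s\varphi_t$. This proves \eqref{pathric}.

As the base index and $k$ vary, the values $R(g_k,g_k)$ determine $R$. Also, a function on the edges is determined by its sums along the paths between leaves. Comparing \eqref{pathric} with \eqref{tree}, we get \eqref{edge}. The second form of the equation follows from \eqref{xy}.
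\end{proof}

\subsection{Positivity of the lengths}
Assume \eqref{edge}. The function
$$
\Phi(x,y)=\tfrac32-\tfrac32\bigl(x-\tfrac12\bigr)^2-2\bigl(y-\tfrac14-\tfrac x2\bigr)^2
$$
is symmetric, and it is positive on each edge. Hence $x,y<\frac32$. For $x<\frac32$ put
$$
\theta(x)=\frac{(1-x)(1+2x)}{3-2x}=\frac12-\frac{(1-2x)^2}{2(3-2x)}\leq\frac12 .
$$
We show that, for each oriented edge $st$,
\begin{equation}\label{ind}
x<1,\qquad \Phi_e\geq(1-x)(1+2x),\qquad 0<y\leq\theta(x)\ \mbox{ if $t$ is interior}.
\end{equation}

We use induction on the number of vertices on the side of $t$. If $t$ is a leaf, then $\Phi_e=(1-x)(1+2x)>0$, and \eqref{ind} holds. Let $t$ be interior. By the induction hypothesis, the second sum in \eqref{vert} is at least
$$
\deg t-1+2(1-y)\geq4-2y>0 .
$$
So $y>0$ and $\Phi(x,y)\geq y(4-2y)$, that is, $(1-x)(1+2x)\geq y(3-2x)>0$. Thus $x<1$ and $y\leq\theta(x)$. The same inequality can be written as $(1-x)(1+2x-2y)\geq y$. Hence $y(1+2x-2y)>0$, which completes the induction.

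Consequently $0<x_{st}\leq\frac12$ for all interior $s$. Since $\ell_e\neq0$, the first equality in \eqref{xy} shows that all the lengths are positive.

For the middle edge of the quartet, the above estimate of the sum is an equality in both directions. So $y=\theta(x)$ and $x=\theta(y)$. Since $\theta(x)-x=(1-2x)/(3-2x)\geq0$, this forces $x=y=\frac12$ and $\ell_e=0$. Thus the quartet has no solution with nonzero lengths.

\subsection{Uniqueness}
From \eqref{edge} and the definition of $x$ we get
$$
\ell_e(1-2x)=1-4d_s-2d_t .
$$
By \eqref{xy}, $d_sd_t=D_{st}(D_{st}+\ell_e)$. Together with \eqref{edge}, this gives
\begin{align*}
\ell_e^2&=(1-2d_s-2d_t)^2-4d_sd_t\\
&=(1-4d_s-2d_t)^2+4d_s(1-3d_s-3d_t).
\end{align*}
Since $x,y\leq\frac12$ and $\ell_e>0$, the pair $(d_s,d_t)$ belongs to the convex set
$$
\Omega=\bigl\{(\alpha,\beta)\,|\,\alpha,\beta\geq0,\ 4\alpha+2\beta\leq1,\ 2\alpha+4\beta\leq1\bigr\}\setminus\bigl\{(\tfrac16,\tfrac16)\bigr\}.
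$$
On $\Omega$ we have $\alpha+\beta<\frac13$, and the function $\ell=\sqrt{(1-2\alpha-2\beta)^2-4\alpha\beta}$ is positive. Thus $x_{st}=X(d_s,d_t)$, where $X=\frac12-(1-4\alpha-2\beta)/(2\ell)$. Differentiation gives
$$
\ell^3X_\alpha=1-2\alpha-5\beta+6\beta^2,\qquad \ell^3X_\beta=\alpha(1-6\beta),
$$
and so
\begin{align*}
\ell^3(X_\alpha-X_\beta)&=(1-2\beta)(1-3\alpha-3\beta),\\
2\ell^3(X_\alpha+X_\beta)&=(1-6\beta)^2+(1+6\beta)(1-2\alpha-4\beta).
\end{align*}
Hence $X_\alpha>|X_\beta|$ on $\Omega$.

Suppose that two solutions give different vectors $d$ and $d'$. Choose $s$ with $|d_s-d_s'|$ maximal; this vertex is interior. Then $\sum_{t\sim s}X(d_s,d_t)$ is strictly monotone along the segment from $d$ to $d'$. But by \eqref{vert} it equals $1$ at both ends. So $d=d'$, and the lengths coincide.

\subsection{Existence}
For a single edge take $\ell_e=1$. For any other tree, put
$$
\Lambda(x,y)=\frac{\Phi(x,y)}{x(1-x)}-2=\frac{1+y-2y^2}x+\frac{3y-2y^2}{1-x},\qquad 0<x\leq\tfrac12,\quad 0\leq y\leq\tfrac12 .
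$$
The first numerator on the right is at least $1$, and the second lies in $[0,1]$. So $\Lambda$ is strictly decreasing in $x$, and $\Lambda\geq1/x$ with equality only for $y=0$. Also $\Lambda(\frac12,y)=4-2(1-2y)^2\leq4$.

Let $k\geq3$ and $y_1,\dots,y_k\in[0,\frac12]$. For $\lambda\geq\lambda_0=\max_j\Lambda(\frac12,y_j)$, define $x_j$ by $\Lambda(x_j,y_j)=\lambda$. At $\lambda=\lambda_0$ one of the $x_j$ is $\frac12$ and the others are at least $\frac14$. As $\lambda\to\infty$, they all decrease strictly to $0$. So there is exactly one $\lambda$ with $\sum_jx_j=1$. It is bounded in terms of $k$, because some $x_j\geq1/k$. By uniqueness and compactness, the resulting $x_j$ depend continuously on $y_1,\dots,y_k$.

Consider the cube of all families $x_{st}\in[0,\frac12]$, with $x_{st}=0$ when $s$ is a leaf. At each interior vertex $s$, apply the above construction to the numbers $x_{ts}$, $t\sim s$, to obtain new values $x_{st}$. By Brouwer's theorem this map of the cube has a fixed point.

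Suppose that $x_{st}=x_{ts}=\frac12$ on some edge at the fixed point. Then $\lambda=4$ at $s$. The other numbers $x_{st'}$ are at least $\frac14$ and have sum $\frac12$. So there are two of them, both equal to $\frac14$, and then $x_{t's}=0$. This means that the other two neighbors of $s$ are leaves. The same holds at $t$, so the tree is the quartet.

For every other tree, then, the lengths $\ell_e=(1-x-y)/\Phi(x,y)$ are positive. Put $a_{st}=x/\Phi(x,y)$. At an interior vertex $s$ with parameter $\lambda$ we have
$$
\frac1{\ell_{st}+a_{ts}}=(\lambda+2)\,x_{st},\qquad \frac1{a_{st}}=(\lambda+2)(1-x_{st}).
$$
So the $a_{st}$ satisfy \eqref{par}, and they are the resistances associated with these lengths. It follows that $\Phi_e=\Phi(x,y)$, and that the numbers $x_{st}$ associated with these lengths are those of the fixed point. By Lemma~\ref{treeric} the metric is Einstein. The proof of Theorem~\ref{thm2} is complete.
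\smallskip

For the star with $m$ leaves, $x=1/m$ at the center and $\ell_e=m/(m+2)$. In this case $\rho_{\mathcal T}$ is a multiple of the standard metric.

\section{The proof of Theorem~\ref{thm1}}

It remains to compare the products in Theorem~\ref{thm2}(iii). A homothety between normalized metrics is an isometry, and isometries lift to universal covers. So in distinguishing the metrics we may assume $F$ to be simply connected. We use a result of \cite[Theorem 3]{NN}: if an invariant metric on $F^m/\diag(F)$ is irreducible, then the Lie algebra of its full isometry group is $m\mathfrak f$.

\begin{lem}\label{isom}
The metrics $\rho_{\mathcal T}$ are irreducible. Two of them are isometric if and only if their trees are isomorphic.
\end{lem}

\begin{proof}
For $m=2$ the metric is bi-invariant on $F$, so let $m\geq3$. The harmonic extension of $\delta_i$ is positive at all interior vertices. Hence $c_{ij}>0$ for all $i\neq j$.

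Suppose that the metric is reducible. Its de~Rham distributions are invariant and integrable. They give a nontrivial orthogonal decomposition $V=V_1\oplus V_2$ into subalgebras. A subalgebra of $\mathbb R^I$ containing the constants consists of the functions that are constant on the blocks of a partition of $I$ (compare \cite[Section 2]{NN}). Adding the constants to $V_1$ and $V_2$, we thus get two partitions, each with at least two blocks, and with $m+1$ blocks in total. One of them has more than $m/2$ blocks, so it has a block $\{i\}$. The other has a block $I'$ not containing $i$. Orthogonality gives $\sum_{j\in I'}c_{ij}=0$, a contradiction.

Now consider an isometry between $\rho_{\mathcal T}$ and $\rho_{\mathcal T'}$. We may assume that it fixes the origin. It then induces an automorphism of $m\mathfrak f$ preserving the diagonal. Such an automorphism is a permutation of the summands, followed by one automorphism of $\mathfrak f$ applied to all of them. So the numbers $r_{ij}$ of the two metrics agree up to a permutation of $I$. A tree with positive lengths and no vertices of degree $2$ is determined by the distances between its leaves \cite[Section 7.1]{SS}. Hence the trees are isomorphic. The converse follows from the uniqueness in Theorem~\ref{thm2}(ii).
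\end{proof}
\smallskip

Each product in Theorem~\ref{thm2}(iii) is realized as an invariant Einstein metric by a block-diagonal matrix $G$. Let $m\leq6$. By Theorem~\ref{thm2}, Lemma~\ref{isom} and the uniqueness of the de~Rham decomposition, the classes of invariant Einstein metrics correspond bijectively to the multisets of isomorphism classes of trees, other than the quartet, with $\sum_jn_j=n$.

Denote by $(k_1,\dots,k_j)$ the tree whose interior vertices form a path and carry $k_1,\dots,k_j$ leaves in this order. In particular, $(k)$ is the star with $k$ leaves, and we let $(2)$ be the single edge. The only tree with at most six leaves that is not of this form is the tree $\mathcal S$ in which a central vertex is joined to three vertices carrying two leaves each. The quartet is $(2,2)$. This gives the following list.

\begin{center}
{\bf Table 1. The invariant Einstein metrics on $F^m/\diag(F)$ for $m\leq6$}
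\smallskip

\begin{tabular}{|c|p{0.32\linewidth}|p{0.42\linewidth}|c|}
\hline
$m$& irreducible & products & total\\ \hline\hline
2& $(2)$ & none &1\\ \hline
3& $(3)$ & $(2)^2$ &2\\ \hline
4& $(4)$ & $(3)\times(2)$, \ $(2)^3$ &3\\ \hline
5& $(5)$, \ $(2,3)$, \ $(2,1,2)$ & $(4)\times(2)$, \ $(3)^2$, \ $(3)\times(2)^2$, \ $(2)^4$ &7\\ \hline
6& $(6)$, \ $(2,4)$, \ $(3,3)$, \ $(2,1,3)$, \ $(2,2,2)$, \ $(2,1,1,2)$, \ $\mathcal S$ &
$(5)\times(2)$, \ $(2,3)\times(2)$, \ $(2,1,2)\times(2)$, \ $(4)\times(3)$, \ $(4)\times(2)^2$, \ $(3)^2\times(2)$, \ $(3)\times(2)^3$, \ $(2)^5$ &15\\ \hline
\end{tabular}
\end{center}
\smallskip

The last two rows prove Theorem~\ref{thm1}. The rows $m=3$ and $m=4$ recover the classifications of \cite{Nik} and \cite{CNN}. The routine metrics are those built only from the trees $(k)$. So exactly two of the metrics for $m=5$, and exactly eight for $m=6$, are not routine.
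\smallskip

We do not obtain a full classification for $m\geq7$. The restriction on $m$ is needed only in section 4, where both the decomposability of $\Psi$ and the numerical coefficients depend on it. By Theorem~\ref{thm2}, an invariant Einstein metric that is not isometric to a multiple of a product of the metrics $\rho_{\mathcal T}$ must give a nonzero solution $\Psi$ of \eqref{four}.

\begin{ques}
Is every invariant Einstein metric on $F^7/\diag(F)$ of tree type?
\end{ques}

\end{document}
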